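\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{A short construction of compatible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite groups are called compatible when they are the quotients of a single finite group by two isomorphic normal subgroups. Ding and Verret proved that groups with compatible normal series are compatible, provided that certain automorphisms of the factors extend. We give a short, elementary proof of their theorem which does not use this proviso. In particular, one direction of their conjectured characterisation of compatibility holds, and supersoluble groups of the same order are compatible.
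\end{abstract}

\maketitle

\section{Introduction}

Isomorphic normal subgroups of a finite group can have very different quotients, and it is natural to ask how different these can be. All groups in this paper are finite. We call $L_1$ and $L_2$ \emph{compatible} if some group $G$ has normal subgroups $N_1\cong N_2$ with $G/N_1\cong L_1$ and $G/N_2\cong L_2$.

The question comes from the theory of permutation groups. Giudici, Glasby, Li and Verret showed that $L_1$ and $L_2$ are compatible exactly when their regular representations occur as the in- and out-local actions of a finite vertex-transitive digraph \cite[Corollary~3.5]{GGLV}. They also showed that a group is compatible with the direct product of the factors of any of its subnormal series \cite[Proposition~3.7]{GGLV}. On the side of necessary conditions, Ding and Verret proved that compatible groups without abelian composition factors have \emph{compatible normal series}, meaning normal series whose corresponding factors are isomorphic \cite[Theorem~5.6]{DVnec}. They later proposed the following.

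\begin{conjecture}[{\cite[Conjecture~1.1]{DV}}]\label{conj}
The existence of compatible normal series is necessary and sufficient for two groups to be compatible.
\end{conjecture}

The main result of \cite{DV}, Corollary~6.23 of that paper, is a partial form of sufficiency. It states that $L_1$ and $L_2$ are compatible if they have compatible normal series $(L_{i;1})_{0\le i\le\ell}$ and $(L_{i;2})_{0\le i\le\ell}$ with the following extra property.
\begin{itemize}
\item[$(*)$] For $2\le i\le\ell-1$, the two $i$-th factors can be identified in such a way that every automorphism of this factor induced by conjugation in $L_1$ extends to an automorphism of $L_2/L_{i-1;2}$, and likewise with $L_1$ and $L_2$ interchanged.
\end{itemize}
This is deduced from \cite[Theorem~6.22]{DV}, which says further that the group $G$ can be chosen to give a \emph{good witness system} (see Definition~\ref{def:witness}). The proof, which is the only one we know of, uses inverse limits over forest posets and a recursion on classes of group sequences.

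Our main result, Corollary~\ref{cor:series}, gives both of these conclusions for arbitrary compatible normal series, without assuming $(*)$. It follows at once from Theorem~\ref{thm:extension}, which says that compatibility passes from $L_1/A_1$ and $L_2/A_2$ to $L_1$ and $L_2$ whenever $A_1\cong A_2$. The proof consists of one lemma and one construction, and relies on no outside result. We thus obtain the sufficiency half of Conjecture~\ref{conj}. We do not address necessity, and so we say nothing about the pair $(\operatorname{A}_4,\operatorname{C}_{12})$ of \cite[Problem~20.21]{Kourovka}.

The ingredients are known. That isomorphic subgroups become conjugate in the regular representation is classical (see \cite{Hall}), and a version of this fact is applied to the compatibility problem in the proof of \cite[Theorem~3.1]{GGLV}. Lemma~\ref{lem:embedding} combines it with the usual monomial representation. The result is a simple instance of the embeddings into wreath products used by Park \cite{Park}, and by Bayard and Lynd \cite{BL}, to realise fusion systems. Taking preimages under a map of wreath products is the idea behind the hybrid wreath product of \cite[Definition~4.1]{DV}. What is new here is to apply this idea to the inclusion $G\le\Sym(G)$, where $G$ witnesses the compatibility of the quotients. The isomorphism that we need is then supplied by a conjugation.

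Section~\ref{sec:prelim} contains the definitions and the lemma. Section~\ref{sec:motivation} explains the idea of the construction. In Section~\ref{sec:main}, we prove the main results and apply them to supersoluble groups (Corollary~\ref{cor:supersoluble}) and to groups without abelian composition factors (Corollary~\ref{cor:anabelian}).

\section{Preliminaries}\label{sec:prelim}

A statement involving the index $\delta$ is meant for both $\delta=1$ and $\delta=2$. Permutations act on the right, and $X^s:=s^{-1}Xs$.

\subsection{Normal series and witness systems}

We follow the terminology of \cite{DV}.

\begin{definition}
A \emph{normal series} of length $\ell$ of a group $L_\delta$ is a chain
\[1=L_{0;\delta}\le L_{1;\delta}\le\cdots\le L_{\ell;\delta}=L_\delta\]
of normal subgroups of $L_\delta$. Two such series, for $L_1$ and $L_2$, are \emph{compatible} if $L_{i;1}/L_{i-1;1}\cong L_{i;2}/L_{i-1;2}$ for $1\le i\le\ell$.
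\end{definition}

\begin{definition}\label{def:witness}
A \emph{witness system} for $(L_1,L_2)$ is a triple $(G,p_1,p_2)$, where the $p_\delta:G\to L_\delta$ are surjective homomorphisms and $\ker(p_1)\cong\ker(p_2)$. Given $A_\delta\le L_\delta$, it is \emph{good} at $(A_1,A_2)$ if $p_\delta^{-1}(M)\cong M\times\ker(p_\delta)$ for every $M\le A_\delta$.
\end{definition}

Thus two groups are compatible precisely when they have a witness system.

\subsection{Wreath products}

For a group $X$, we view $X\wr\Sym(n)$ as the group $W_n(X)$ of $n\times n$ monomial matrices over $X$. Such a matrix has exactly one nonzero entry in each row and each column, and these entries are elements of $X$. Two facts are immediate from matrix multiplication.
\begin{itemize}
\item[(W1)] A surjective homomorphism $\pi:X\to Y$, applied to the nonzero entries, gives a surjective homomorphism $\tilde\pi:W_n(X)\to W_n(Y)$. Its kernel consists of the diagonal matrices with diagonal entries in $\ker(\pi)$. In particular, if $A\trianglelefteq X$, then the diagonal matrices with diagonal entries in $A$ form a normal subgroup $\Delta(A)$ of $W_n(X)$.
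\item[(W2)] The matrices $w$ with $w_{11}\ne0$ form the block diagonal subgroup $X\times W_{n-1}(X)$, and $w\mapsto w_{11}$ is its projection onto $X$. (Here $W_0(X):=1$.)
\end{itemize}

\begin{lemma}\label{lem:embedding}
Let $N_1$ and $N_2$ be isomorphic subgroups of a group $G$. For some $n\ge1$, there is a homomorphism $\mu:G\to W_n(G)$ such that
\begin{itemize}
\item[\rm(i)] $\mu(g)_{11}=g$ for every $g\in G$ (so $\mu$ is injective), and
\item[\rm(ii)] $\mu(N_1)$ and $\mu(N_2)$ are conjugate in $W_n(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $G$ as a subgroup of $\Gamma:=\Sym(G)$, acting by right multiplication. Let $\varphi:N_2\to N_1$ be an isomorphism, and let $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ represent the left cosets in $G$ of $N_2$ and $N_1$, respectively. Let $t\in\Gamma$ send $a_jx$ to $b_j\varphi(x)$, for all $j$ and all $x\in N_2$. For $y\in N_2$, both $yt$ and $t\varphi(y)$ send $a_jx$ to $b_j\varphi(xy)$, so they are equal. Hence $N_2^t=N_1$.

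Now let $r_1=1,r_2,\ldots,r_n$ represent the right cosets of $G$ in $\Gamma$. For $\gamma\in\Gamma$, let
\[\mu(\gamma)_{jk}:=\begin{cases}r_j\gamma r_k^{-1}&\text{if }Gr_j\gamma=Gr_k,\\0&\text{otherwise.}\end{cases}\]
As $\gamma$ permutes the cosets, $\mu(\gamma)\in W_n(G)$. Since $(r_j\gamma r_k^{-1})(r_k\gamma'r_l^{-1})=r_j\gamma\gamma'r_l^{-1}$, the map $\mu:\Gamma\to W_n(G)$ is a homomorphism. Its restriction to $G$ satisfies (i) because $r_1=1$, and (ii) because $\mu(N_2)^{\mu(t)}=\mu(N_1)$.
\end{proof}

\section{Motivation for the construction}\label{sec:motivation}

This section is informal and is not used in the proofs. Suppose that $A_1\cong A_2$ and that $G/N_\delta\cong L_\delta/A_\delta$ with $N_1\cong N_2$. The obvious candidate for a witness for $(L_1,L_2)$ is the fibre product $E$ of $G$, $L_1$ and $L_2$, which is an extension of $G$ by $A_1\times A_2$. The preimage of $N_\delta$ in $E$ is the direct product of $A_\delta$ and the kernel of $E\to L_\delta$. If the two preimages were isomorphic, we could cancel $A_1\cong A_2$ and be done.

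An isomorphism between subgroups need not lift to an extension, but a conjugation always does. Lemma~\ref{lem:embedding} makes $N_1$ and $N_2$ conjugate in $W_n(G)$, so we replace the extension $E\to G$ by $W_n(E)\to W_n(G)$. The maps to $L_1$ and $L_2$ can still be read off from the top left entry.

\section{Main results}\label{sec:main}

\subsection{Proofs of the main results}

\begin{theorem}\label{thm:extension}
Let $A_\delta$ be a normal subgroup of $L_\delta$, with $A_1\cong A_2$. If $L_1/A_1$ and $L_2/A_2$ are compatible, then $(L_1,L_2)$ has a witness system which is good at $(A_1,A_2)$.
\end{theorem}

\begin{proof}
Let $(G,p_1,p_2)$ be a witness system for $(L_1/A_1,L_2/A_2)$ and let $N_\delta:=\ker(p_\delta)$. Let
\[E:=\{(g,x_1,x_2)\in G\times L_1\times L_2\mid p_1(g)=x_1A_1,\ p_2(g)=x_2A_2\},\]
with coordinate projections $\pi:E\to G$ and $e_\delta:E\to L_\delta$. Then $\pi$ is surjective with kernel $1\times A_1\times A_2$. We identify $A_1$ and $A_2$ with the normal subgroups $1\times A_1\times1$ and $1\times1\times A_2$ of $E$.

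Take $n$ and $\mu$ from Lemma~\ref{lem:embedding}, let $\tilde\pi:W_n(E)\to W_n(G)$ be as in (W1), and let
\[H:=\tilde\pi^{-1}(\mu(G)),\qquad P_\delta:=\tilde\pi^{-1}(\mu(N_\delta)).\]
As $\tilde\pi$ is surjective, some $s\in W_n(E)$ satisfies $\mu(N_2)^{\tilde\pi(s)}=\mu(N_1)$, and then $P_2^s=P_1$.

We first map $H$ onto $L_\delta$. If $h\in H$ and $\tilde\pi(h)=\mu(g)$, then $h_{11}\neq0$ and $\pi(h_{11})=g$, by Lemma~\ref{lem:embedding}(i). By (W2), we have $H\le E\times W_{n-1}(E)$, and
\[q_\delta:H\to L_\delta,\qquad h\mapsto e_\delta(h_{11})\]
is a homomorphism. Write $K_\delta:=\ker(q_\delta)$. The definition of $E$ gives $q_\delta(h)A_\delta=p_\delta(g)$, so
\[q_\delta(H)A_\delta=L_\delta\qquad\text{and}\qquad q_\delta^{-1}(A_\delta)=P_\delta.\]
The group $B_\delta:=\{\diag(a,1,\ldots,1)\mid a\in A_\delta\}$ lies in $\ker(\tilde\pi)\le H$, is normal in $E\times W_{n-1}(E)$, and is mapped isomorphically onto $A_\delta$ by $q_\delta$. Hence $q_\delta$ is surjective and $P_\delta=B_\delta\times K_\delta$. It follows that $q_\delta^{-1}(M)\cong M\times K_\delta$ for every $M\le A_\delta$.

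It remains to show that $K_1\cong K_2$. Since $P_1=P_2^s$, we have
\begin{equation}\label{eq:two}
B_1\times K_1=B_2^s\times K_2^s.
\end{equation}
By (W1), the groups $\Delta(A_1)$ and $\Delta(A_2)$ lie in $\ker(\tilde\pi)\le H$ and are normalised by $s$. As $e_1(A_2)=1$ and $e_2(A_1)=1$, we have $\Delta(A_2)\le K_1$ and $\Delta(A_1)\le K_2$. Therefore
\[B_2^s\le\Delta(A_2)\le K_1\qquad\text{and}\qquad B_1\le\Delta(A_1)\le K_2^s.\]
A subgroup $X$ of a direct product $U\times V$ that contains $U$ equals $U\times(X\cap V)$. Applying this to each side of \eqref{eq:two}, with $D:=K_1\cap K_2^s$, we obtain
\[K_1=B_2^s\times D\cong A_2\times D\qquad\text{and}\qquad K_2^s=B_1\times D\cong A_1\times D.\]
Thus $K_1\cong K_2$, and $(H,q_1,q_2)$ is the required witness system.
\end{proof}

\begin{corollary}\label{cor:series}
Suppose that $L_1$ and $L_2$ have compatible normal series $(L_{i;1})_{0\le i\le\ell}$ and $(L_{i;2})_{0\le i\le\ell}$, where $\ell\ge1$. Then $L_1$ and $L_2$ are compatible. Moreover, they have a witness system which is good at $(L_{1;1},L_{1;2})$.
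\end{corollary}

\begin{proof}
We use induction on $\ell$. The quotients $L_1/L_{1;1}$ and $L_2/L_{1;2}$ are trivial if $\ell=1$, and otherwise have compatible normal series of length $\ell-1$. In either case they are compatible. Now apply Theorem~\ref{thm:extension} with $A_\delta=L_{1;\delta}$.
\end{proof}

The first assertion of Corollary~\ref{cor:series} is \cite[Corollary~6.23]{DV} with the hypothesis $(*)$ removed. The second contains \cite[Theorem~6.22]{DV}. That theorem is phrased in terms of sequences of surjections $L_\delta=S_{\ell;\delta}\to\cdots\to S_{0;\delta}=1$ whose corresponding kernels are isomorphic, and it asks for a witness system that is good at the kernels of the maps $S_{\ell;\delta}\to S_{\ell-1;\delta}$. To recover it, take $L_{i;\delta}$ to be the kernel of $S_{\ell;\delta}\to S_{\ell-i;\delta}$.

\subsection{Some consequences}

Nilpotent groups are supersoluble. So are groups of square-free order, since they are metacyclic \cite[10.1.10]{Robinson}. The next result therefore includes \cite[Corollaries~6.25 and~6.29]{DV}.

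\begin{corollary}\label{cor:supersoluble}
Let $L_1$ and $L_2$ be groups of the same order, with isomorphic normal subgroups $A_1$ and $A_2$. If $L_1/A_1$ and $L_2/A_2$ are supersoluble, then $L_1$ and $L_2$ are compatible. In particular, supersoluble groups of the same order are compatible.
\end{corollary}

\begin{proof}
By a theorem of Zappa \cite[5.4.8]{Robinson}, a supersoluble group has a normal series whose factors have prime order, these primes being non-increasing from the bottom of the series to the top. The sequence of factors then depends only on the order of the group. Hence $L_1/A_1$ and $L_2/A_2$ have compatible normal series. Their preimages, preceded by the trivial subgroup, are compatible normal series of $L_1$ and $L_2$, and Corollary~\ref{cor:series} applies.
\end{proof}

Finally, we obtain Conjecture~\ref{conj} in full for groups without abelian composition factors.

\begin{corollary}\label{cor:anabelian}
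Two groups without abelian composition factors are compatible if and only if they have compatible normal series.
\end{corollary}

\begin{proof}
Necessity is \cite[Theorem~5.6]{DVnec} and sufficiency is Corollary~\ref{cor:series}.
\end{proof}

\end{document}
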